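\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
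\newcommand{\bL}{\mathbf L}
\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bJ}{\mathbf J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}.}

\title[Geometrization of solutions of the AYBE over a ring]{Geometrization of solutions of the associative Yang-Baxter equation over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every formal solution of the associative Yang-Baxter equation with the standard poles, over any noetherian ring, comes from a symmetric spherical order over a family of curves. The family can be taken to be a Weierstrass cubic if the ring is reduced or if the solution has no rational fibers, but not in general. We also list all solutions with trigonometric closed fiber over a complete local ring with algebraically closed residue field. In particular, for matrices of size at least $2$, the associative Belavin-Drinfeld list is complete exactly when the characteristic is not $2$.
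\end{abstract}

\maketitle

\section*{Introduction}

The {\it associative Yang-Baxter equation (AYBE)}, in its general form, is the equation
\begin{equation}\label{AYBE}
r^{12}_{12}\,r^{13}_{23}-r^{23}_{23}\,r^{12}_{13}+r^{13}_{13}\,r^{23}_{21}=0
\end{equation}
for a function $r(u_1,u_2;y_1,y_2)$ with values in $\Mat_n\ot\Mat_n$. Here $r^{ij}_{ab}$ stands for $r(u_a,u_b;y_i,y_j)$ placed in the tensor factors $i$ and $j$. One also imposes the skew-symmetry condition
\begin{equation}\label{skew}
r^{21}(u_2,u_1;y_2,y_1)=-r(u_1,u_2;y_1,y_2).
\end{equation}
The equation was introduced by Polishchuk \cite{P1} as a relation between triple Massey products. In that setting $r$ has simple poles along $u_1=u_2$ and $y_1=y_2$, with residues proportional to $1\ot 1$ and to the permutation tensor. Lekili and Polishchuk \cite[Thm.\ A]{LP} showed that formal solutions with such poles, with coefficients in any commutative algebra over a field, classify cyclic $A_\infty$-structures on a pair of $1$-spherical objects.

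Over $\C$, the trigonometric solutions were classified by Polishchuk \cite{P2}, following Schedler \cite{S}, in terms of {\it associative Belavin-Drinfeld data (BD data)}. In \cite[Thm.\ 1.7.1]{P4} he proved, over an algebraically closed field of characteristic zero, that the solution attached to any BD data comes from a symmetric spherical order over the nodal cubic. Elliptic solutions come from orders over elliptic curves (see \cite{P1}, \cite{BP}), and Burban and Kreussler \cite{BK} constructed families of solutions from stable bundles over families of complex cubics. Over a field, the results of \cite{LP} and \cite[Cor.\ C]{P3} attach to a formal solution an order over a curve, which may be stacky. In characteristic zero, the geometrization of the classical Yang-Baxter equation, and of a version of the AYBE without the variables $u_i$, was carried out in \cite{P4}, \cite{AB}, \cite{A1}, \cite{A2}.

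In this work we consider the AYBE over an arbitrary noetherian ring $R$. We ask whether all solutions still come from orders over cubic curves, and what replaces the BD data. There is no restriction on the characteristic, and $R$ may have nilpotents.

Every solution turns out to come from a symmetric spherical order over some flat family of integral curves (see Proposition \ref{curve-prop}). Our first main result (see Theorem \ref{main-thm}) determines when this family can be taken to be a Weierstrass cubic, which is then unique. The obstruction is an explicit nilpotent ideal of $R$. Thus there is no obstruction over a reduced ring, and each geometric fiber of a solution is elliptic, trigonometric or rational, according to the type of its cubic. Moreover, the ideal is supported on the locus of rational fibers. Hence {\it a solution with only elliptic and trigonometric fibers comes from an order over a cubic, whatever the ring $R$ is}. The exception cannot be removed: for each $n\ge 3$ we construct a solution over a finite-dimensional $\C$-algebra that does not come from a cubic (see Proposition \ref{counter-prop}).

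Our second main result (see Theorem \ref{class-thm}) lists all solutions with trigonometric closed fiber over a complete local ring with algebraically closed residue field. Each one is given by a pairing of the horizontal sides of $n$ squares arranged in a cylinder, together with elements of the ring attached to some vertices of the resulting surface. Over a field of characteristic $\neq 2$ one gets exactly the orders of \cite{P4}, even when the characteristic divides $n$. In characteristic $2$ there are new solutions for every $n\ge 2$, and they do not lift to characteristic zero. The simplest is
\begin{equation}\label{exotic}
r=\frac{z_2}{z_1+z_2}\,1\ot 1+\frac{x_1}{x_1+x_2}\sum_{i,j=1}^2e_{ij}\ot e_{ji}+e_{11}\ot 1+e_{12}\ot e_{21},
\end{equation}
where $z_i=1+u_i$ and $x_i=1+y_i$. We do not attempt to list the rational solutions.

Several of our tools are borrowed. The passage from algebras of Laurent series to curves is the one described by Mumford \cite{M}. Producing the curve from the center, and bounding its genus by means of the invariant form, is the strategy of Abedin \cite{A1} in the Lie case, which builds on work of Ostapenko. In Sec.\ \ref{field-sec} we iterate a linear relation, in the manner of Gelfand-Ponomarev \cite{GP} and Belavin-Drinfeld \cite{BD}. That the construction of orders from parabolic subalgebras survives in positive characteristic, and that other isotropic subalgebras can appear there, was noted in \cite[Rem.\ 1.3.3, 1.4.4]{P4}.

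The paper has two parts. Section 1 deals with geometrization. In Sec.\ \ref{formal-sec} and \ref{orders-sec} we relate solutions to subalgebras of $\Mat_n(R\ls t)$ and to orders. In Sec.\ \ref{cubic-sec} we define the obstruction and show that it vanishes over a field. After describing orders near a node in Sec.\ \ref{node-sec}, we prove the first main theorem in Sec.\ \ref{main-sec} and give the counterexample in Sec.\ \ref{counter-sec}. Section 2 deals with trigonometric solutions. We construct them in Sec.\ \ref{data-sec}, and prove that the list is complete over a field in Sec.\ \ref{field-sec} and over a local ring in Sec.\ \ref{local-sec}.

\medskip
\noindent
{\it Conventions}. Throughout, $R$ is a commutative noetherian ring and $k$ is an algebraically closed field of any characteristic. We set $M=\Mat_n(R)$ and $P=\sum e_{ij}\ot e_{ji}$. Subalgebras contain $1$, and scalars are identified with scalar matrices. A Laurent series is {\it monic of order $m$} if its lowest term is $t^{-m}$.

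\section{Spherical orders and the AYBE over a ring}

\subsection{Formal solutions and spherical subalgebras}\label{formal-sec}

\begin{defi}
A {\it formal solution} over $R$ is a solution of \eqref{AYBE} and \eqref{skew} of the form
\begin{equation}\label{poles}
r=\frac{1\ot 1}{\mu(u_2)(u_1-u_2)}+\frac{P}{\lambda(y_2)(y_1-y_2)}+r_{\rm reg},
\end{equation}
where $r_{\rm reg}\in (M\ot M)\ps{u_1,u_2,y_1,y_2}$ and $\lambda$, $\mu$ are invertible power series. {\it Equivalences} of solutions are generated by changes of the formal parameters $u$ and $y$, multiplication by units of $R$, and the gauge transformations
$$r\mapsto \big(\varphi(u_1,y_1)\ot\varphi(u_2,y_2)\big)\,r\,\big(\varphi(u_2,y_1)\ot\varphi(u_1,y_2)\big)^{-1},\qquad \varphi\in\GL_n(R\ps{u,y}).$$
\end{defi}

Over a $\mathbb Q$-algebra one can arrange that $\lambda=\mu=1$, as in \cite{LP}. In positive characteristic this normalization would exclude the trigonometric solutions.

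We set $\eta=\lambda(t)dt$ and equip $M\ls t$ with the form $\lan a,b\ran=\Res\tr(ab)\eta$. Choose a basis of $M$ containing $1$. Multiplying it by the powers of $t$, we get a topological basis $(v_l)_{l\ge 0}$ of $M\ps t$ with $v_0=1$. For $r$ of the form \eqref{poles}, consider the expansion in powers of $y_2$,
$$r(u_a,u_b;y_1,y_2)=\sum_l w^{ab}_l(y_1)\ot v_l(y_2).$$
The pole along $y_1=y_2$ gives $\lan w_l^{ab},v_m\ran=\delta_{lm}$. Thus, over the ring of power series in the $u_a$ with their differences inverted, the $w^{ab}_l$ span a complement $W_{ab}$ to the power series in $t$. This complement determines $r$. The following is the associative counterpart of \cite[Prop.\ 2.1.1]{P4}.

\begin{lem}\label{W-lem}
A tensor $r$ of the form \eqref{poles} is a formal solution if and only if $\lan W_{12},W_{21}\ran=0$ and $W_{12}W_{23}\subset W_{13}$.
\end{lem}

\begin{proof}
The tensor $s=r(u_1,u_2;y_1,y_2)+r^{21}(u_2,u_1;y_2,y_1)$ is regular in $y_1,y_2$. Expanding its two terms in powers of $y_2$ and of $y_1$, respectively, we get
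$$\sum_l w_l^{12}\ot v_l+\sum_l v_l\ot w_l^{21}=s+\delta,$$
where the formal delta function $\delta$ pairs with $a\ot b$ to $\lan a,b\ran$. Hence $s$ pairs with $w_l^{21}\ot w_m^{12}$ to $\lan w_l^{21},w_m^{12}\ran$. So \eqref{skew} is equivalent to the first condition.

Assume that \eqref{skew} holds. Then the left-hand side of \eqref{AYBE} is regular in $y_1,y_2,y_3$: its residues along $y_1=y_2$ and $y_2=y_3$ vanish because $P$ permutes the factors, and its residue along $y_1=y_3$ vanishes by \eqref{skew}. Expand it in $y_3$ and then in $y_2$. The first term becomes $\sum w_l^{12}w_m^{23}\ot v_l\ot v_m$, while in the other two terms the first tensor factor lies in $W_{13}$. Since $W_{13}$ contains no nonzero power series, the sum vanishes if and only if all $w_l^{12}w_m^{23}$ lie in $W_{13}$.
\end{proof}

\begin{defi}
A subalgebra $A\subset M\ls t$ is {\it spherical} (with respect to $\eta$) if
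$$A\cap M\ps t=R,\qquad A+M\ps t=\{a\ |\ \lan a,1\ran=0\}.$$
\end{defi}

Such a subalgebra has a basis consisting of $1$ and of elements $w_l$, $l>0$, with $\lan w_l,v_m\ran=\delta_{lm}$. It follows that $A=A^\perp$, and that $A$ defines a spherical subalgebra after any change of the ring $R$. Every element of $Mt^{-m}$ with $m\ge 2$ is the leading term of an element of $A$. Also, $A$ determines $\eta$ up to a unit of $R$: if $f\eta$ is another choice, then $f\in A^\perp\cap R\ps t=R$.

Let $r$ be a formal solution. Among the $w_l^{12}$, only $w_0^{12}$ has a pole along $u_1=u_2$. So the elements of $W_{12}$ without this pole form a free $R\ps{u_1,u_2}$-module $H_{12}$ with the basis
\begin{equation}\label{H-basis}
\mu(u_2)(u_1-u_2)w_0^{12},\qquad w_l^{12}\quad (l>0).
\end{equation}
The first element becomes $1$ at $u_1=u_2$. By Lemma \ref{W-lem} we have $H_{12}H_{23}\subset H_{13}$. Therefore, specializing $H_{12}$ at $u_1=u_2=0$, we obtain a spherical subalgebra, which we denote by $A(r)$.

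\subsection{Solutions associated with families of spherical orders}\label{orders-sec}

Recall from \cite[Def.\ 1.2.1]{P4} that an order $\cA$ over an integral projective curve $X$ over $k$ is {\it symmetric spherical} if $h^0(\cA)=1$ and there is a map $\tau:\cA\to\omega_X$ such that the pairing $\tau(ab)$ is symmetric and induces an isomorphism $\cA\to\sHom(\cA,\omega_X)$.

By a {\it curve over $R$} we mean a flat projective $R$-scheme $X$ with geometrically integral fibers of dimension $1$, equipped with a section $p$ in its smooth locus. A {\it symmetric spherical order} over $X$ is an $R$-flat coherent sheaf of algebras $\cA$, with a map $\tau:\cA\to\omega_{X/R}$ such that $\tau(ab)=\tau(ba)$, whose geometric fibers are symmetric spherical. We always fix a formal parameter $t$ at $p$ and an isomorphism $\hat\cA_p\simeq M\ps t$. Then $\tau=\tr\cdot\,\eta$ near $p$, for a generator $\eta$ of $R\ps t\,dt$. The maps $R\to H^0(\cA)$ and $H^1(\cA)\to H^1(\omega_{X/R})=R$ are isomorphisms, since they are so on each fiber. This means that $\cA(X-p)$ is a spherical subalgebra.

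To such an order we attach a formal solution. Since $H^1(\cA)=R$ and $H^2(\cA)=0$, the right module $\cA$ has a locally free deformation $\cM$ over $R\ps u$ whose Kodaira-Spencer class generates $H^1(\cA)$. It is unique up to an isomorphism and a change of $u$. Extend the trivialization at $p$ to $\cM$, and set
$$\cH_{12}=\sHom_\cA(\cM_{u_2},\cM_{u_1}),\qquad S=R\ps{u_1,u_2}.$$
The cohomology of $\cH_{12}$ is computed by a complex $S\to S$. Its differential vanishes for $u_1=u_2$ because of the identity endomorphism, and its linear term is given by the Kodaira-Spencer class. So it is $u_1-u_2$ times a unit. Hence
$$W_{12}=\cH_{12}(X-p)[(u_1-u_2)^{-1}]$$
is a complement to the power series, and it defines a tensor $r$. This tensor has a simple pole along $u_1=u_2$. The residue is an isomorphism from $H^1(\cH_{11})$, which is trivialized by $\lan\cdot,1\ran$, to $H^0(\cH_{11})$, which is spanned by $1$. Thus $r$ has the form \eqref{poles}. The conditions of Lemma \ref{W-lem} follow from the residue theorem and from the composition of homomorphisms. We say that the formal solution $r$ {\it comes from} $\cA$.

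\begin{rem}
In \cite[Sec.\ 1.2]{P4}, $\cM$ is the family of twists of $\cA$ by line bundles of degree $0$. Over a cubic, the Kodaira-Spencer class of this family is $n$ times a generator. So for $n$ invertible we recover the construction of \cite{P4}, up to conventions on the order of factors. When $n$ is not invertible, line bundles do not suffice.
\end{rem}

Let us call a subring $O\subset R\ls t$ a {\it curve ring} if it has an $R$-basis consisting of $1$ and of monic series of distinct positive orders, among which all large orders occur. Let $F_m$ denote the filtration by the order of the pole. Then $X=\Proj\bigoplus_m F_mO$ is a curve over $R$ with $\cO(X-p)=O$ and $\hat\cO_p=R\ps t$ (see \cite{M}). By duality, $\omega_{X/R}(X-p)$ is the annihilator of $O$ in $R\ls t\,dt$ under the residue pairing.

\begin{prop}\label{curve-prop}
(i) Every spherical subalgebra $A$ contains a curve ring $O$. For any such $O$ one has $A=\cA(X-p)$, where $\cA$ is a symmetric spherical order over the corresponding curve $X$.

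\noindent
(ii) If $A=A(r)$, then $r$ comes from $\cA$.

In particular, every spherical subalgebra is of the form $A(r)$, and it determines $r$ up to equivalence.
\end{prop}

\begin{proof}
(i) We use the following theorem of Razmyslov (see \cite{Ra}, \cite[Sec.\ 1.4]{Ro}). There is a multilinear noncommutative polynomial over $\Z$ which takes only scalar values on $n\times n$ matrices over any commutative ring, and which does not vanish identically on the matrices over any field. So some integral combination of its values on $\Mat_n(\Z)$ equals $1$. Substituting elements of $A$ with suitable leading terms, we see that $Z=A\cap R\ls t$ contains monic series of all large orders.

Choose a monic $f\in Z$ of order $d>0$, and monic $g_0=1,g_1,\dots,g_{d-1}\in Z$ such that the order of $g_i$ is $i$ modulo $d$. Set $Z'=\bigoplus_iR[f]g_i$. The $R$-module $Z/Z'$ is finitely generated, so it is killed by a monic polynomial $h\in R[f]$. Since $hZ'\cdot hZ'\subset h\cdot hZ\subset hZ'$, the module $O=R[f]+hZ'$ is a curve ring.

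For any curve ring $O\subset A$, the graded module $\bigoplus_mF_mA$ is finitely generated and has free components. It defines an $R$-flat coherent sheaf of algebras $\cA$ with $\cA(X-p)=A$ and $\hat\cA_p=M\ps t$. The forms $\tr(a)\eta$, $a\in A$, annihilate $O$, which gives $\tau:\cA\to\omega_{X/R}$. On a geometric fiber $\cA$ is torsion free, it is generically a matrix algebra by Tsen's theorem, and $h^0=h^1=1$. The map $\cA\to\sHom(\cA,\omega)$ on this fiber is injective, and both sheaves have the same rank and Euler characteristic $0$. So it is an isomorphism.

(ii) The module $H_{12}|_{u_2=0}$ is a right $A$-module. For $m\ge 1$, a part of \eqref{H-basis} is a basis of $F_mH_{12}$. Thus the same construction gives a sheaf $\cM$ of right $\cA$-modules, flat over $R\ps u$ and trivialized at $p$, which restricts to $\cA$ at $u=0$. It is therefore locally free of rank $1$. The inclusion $H_{12}H_{23}\subset H_{13}$ at $u_3=0$ gives $F_mH_{12}\subset H^0(\cH_{12}(mp))$. For $m\ge 1$ we have $H^1(\cA(mp))=0$, so both sides specialize to $F_mA$, and they are equal by Nakayama's lemma. Hence $H_{12}=\cH_{12}(X-p)$. Finally, \eqref{H-basis} shows that $H^1(\cH_{12})=S/(u_1-u_2)$, so the Kodaira-Spencer class of $\cM$ is a generator.
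\end{proof}

\subsection{The obstruction to using a cubic curve}\label{cubic-sec}

The curves in Proposition \ref{curve-prop} are far from unique, and their arithmetic genus may be large. We say that $r$ {\it comes from a cubic} if it comes from an order over a Weierstrass cubic $C$ over $R$, such that $p$ is the point at infinity and $\eta$ is a generator of $H^0(\omega_{C/R})$. The last condition is automatic if $n$ is invertible, since $\tau(1)=n\eta$.

\begin{defi}
For a formal solution $r$, we denote by $\fo(r)\subset R$ the ideal generated by the elements $\Res\tr(a)\tr(b)\eta$, where $a,b\in A(r)$.
\end{defi}

The formation of $\fo(r)$ commutes with change of the ring $R$. Since $A(r)=A(r)^\perp$, we have $\fo(r)=0$ if and only if $\tr A(r)\subset A(r)$.

\begin{lem}\label{cubic-lem}
A formal solution $r$ comes from a cubic if and only if $\fo(r)=0$. In this case $\cO(C-p)=R+\tr A(r)$, so the cubic and the order are determined by $r$.
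\end{lem}

\begin{proof}
Set $A=A(r)$ and $B=R+\tr A$. Then $B$ contains monic series of all orders $\ge 2$, and $\Res B\eta=0$. Assume that $\tr A\subset A$. Then $B$ is a ring, since $\tr(a)\tr(b)=\tr(\tr(a)b)$. We have $B\cap t^{-1}R\ps t=R$, by the vanishing of the residue and the inclusion $B\subset A$. So $B$ is a curve ring whose orders are $0,2,3,4,\dots$. Its monic elements of orders $2$ and $3$ generate it and satisfy a Weierstrass equation. Since $\eta$ annihilates $B$, it is a global section of $\omega_{C/R}$. It does not vanish at $p$, so it is a generator. Now apply Proposition \ref{curve-prop}.

Conversely, if $r$ comes from a cubic, then $\tr(A)\eta\subset\omega_{C/R}(C-p)=\cO(C-p)\eta$. Hence $B\subset\cO(C-p)\subset A$. Comparing leading terms we get $B=\cO(C-p)$.
\end{proof}

\begin{prop}\label{field-prop}
For a formal solution over $k$ one has $\fo(r)=0$.
\end{prop}

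\begin{proof}
Set $A=A(r)$, $N=\tr A$ and $Z=A\cap k\ls t$. Then $Z$ is a curve ring. Let $\widetilde X$ be the normalization of its curve, and let $\widetilde Z=\cO(\widetilde X-p)$. Traces of sections of an order are integral, so $N\subset\widetilde Z$. Since $N\eta$ consists of rational forms, $\eta$ is a rational form on $\widetilde X$.

The equality $A=A^\perp$ shows that $Z=\{f\ |\ \Res fN\eta=0\}$. If $\xi$ is a regular form on $\widetilde X-p$, then $\Res N\xi=0$, so $\xi/\eta\in Z\subset\widetilde Z$. Therefore $\eta$ has no zeros on $\widetilde X$. There are two cases.

If $\eta$ has no poles, then the functional $f\mapsto\Res_p f\eta$ vanishes on $\widetilde Z$. Otherwise $\widetilde X=\PP^1$, and the polar divisor $\mathfrak d$ of $\eta$ has degree $2$. Then this functional is nonzero on $\widetilde Z$, and it vanishes on the subring $k+\widetilde Z(-\mathfrak d)$ of codimension $1$. In both cases its kernel is a subring. This subring contains $N$, hence it contains $N\cdot N$.
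\end{proof}

We call a solution over $k$ {\it elliptic}, {\it trigonometric} or {\it rational} if its cubic is smooth, nodal or cuspidal, respectively.

\subsection{Orders near a node}\label{node-sec}

Let $\cA$ be the order over a cubic $C$ over $k$ attached to a formal solution. Like any order, it embeds into $\pi_*\sEnd(\cV)$, where $\pi:\widetilde C\to C$ is the normalization and $\cV$ is a vector bundle of rank $n$. The two orders coincide over the smooth locus of $C$, since there both are self-dual for the trace form.

To describe $\cA$ near a node we use the following notation. Let $R$ be a local artinian ring with residue field $k$. Set
$$\bL=M[x,x^{-1}],\qquad \bD=\bL\times\bL,\qquad \bD_m=x^mM[x]\times x^{-m}M[x^{-1}],$$
and let $\Delta\subset\bD$ be the diagonal. A {\it lattice} is a submodule $\La\subset\bD$ with flat quotient, such that $\bD_m\subset\La\subset\bD_{-m}$ for some $m$. For a lattice $\La$ which is a subalgebra, let $A(\La)$ be the algebra of all $a\in\bL[(x-1)^{-1}]$ whose pair of expansions at $0$ and $\infty$ lies in the closure of $\La$. We view $A(\La)$ as a subalgebra of $M\ls t$, where $t=x-1$.

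Suppose that a formal solution over $R$ comes from an order $\cA$ over a cubic $C$ with nodal closed fiber. The complement $U$ to the node is a smooth affine deformation of $\G_m$, and $\cA|_U$ is a deformation of a matrix algebra. So there is an isomorphism
\begin{equation}\label{triv}
\cA(U)\simeq\bL,\quad\text{under which $p$ is given by $x=1$},
\end{equation}
and any such isomorphism over a quotient of $R$ lifts to $R$. The total ring of fractions of the completed stalk of $\cA$ at the node gets identified with $M\ls x\times M\ls{x^{-1}}$. The completed stalk itself is the closure of a lattice $\La$, and $\cA(C-p)=A(\La)$. By the residue theorem,
\begin{equation}\label{isotropy}
\Res_0\tr(a)\eta+\Res_\infty\tr(b)\eta=0\quad\text{for }(a,b)\in\La.
\end{equation}
Here $\eta$ reduces to a nonzero multiple of $dx/x$ on the closed fiber. If $R=k$, then the spherical condition says that $\La$ is its own orthogonal for the corresponding form on $\bD$.

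Let $R=k$. By a {\it parahoric pair} we mean a subalgebra $\bP=\bP_+\times\bP_-\subset\bD$, where $\bP_+$ and $\bP_-$ are the stabilizers of periodic chains of $k[x]$-lattices and of $k[x^{-1}]$-lattices in $k[x,x^{-1}]^n$. Its {\it radical} $\bJ=\bP^\perp$ consists of the elements acting by zero on the successive quotients. The algebra $\bP/\bJ$ is a product of matrix algebras, which we call {\it blocks}. Each block belongs to one of the two branches $\pm$.

\begin{lem}\label{node-lem}
For $R=k$ there exist a parahoric pair $\bP$ and an automorphism $\iota$ of $\bP/\bJ$, with $\iota^2=1$ and fixing no block, such that
$$\La=\{a\in\bP\ |\ \iota(\bar a)=\bar a\}.$$
If $\operatorname{char}k\neq 2$, then $\iota$ interchanges the two branches.
\end{lem}

\begin{proof}
Choose composition series of the $\La$-modules $\cV|_0$ and $\cV|_\infty$, and let $\bP$ be the corresponding parahoric pair. Then $\La\subset\bP$, so $\La=\La^\perp\supset\bJ$, and $\La/\bJ$ is its own orthogonal in $\bP/\bJ$. By the density theorem, $\La/\bJ$ is a product of matrix algebras, each embedded diagonally into its own group of blocks. Comparing dimensions, we see that each group consists of two blocks. If both belong to the same branch, then the form restricts to the diagonal as a nonzero multiple of $2\tr(ab)$. This forces $2=0$ in $k$.
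\end{proof}

\subsection{Geometrization over cubic curves}\label{main-sec}

\begin{thm}\label{main-thm}
Let $r$ be a formal solution over a noetherian ring $R$. The ideal $\fo(r)$ is nilpotent, and its localization is zero at every point of $\operatorname{Spec}R$ where the geometric fiber of $r$ is elliptic or trigonometric. If $n=1$, or if $n=2$ and $2$ is invertible, then $\fo(r)=0$.

In particular, if $R$ is reduced, or if $r$ has no rational fibers, then $r$ comes from a symmetric spherical order over a Weierstrass cubic over $R$. The cubic and the order are determined by $r$.
\end{thm}

We will cut $A(r)$ by idempotents into algebras of matrices of sizes $1$ and $2$. For size $1$ the inclusion $\tr A\subset A$ is trivial. The next lemma deals with size $2$.

\begin{lem}\label{rank2-lem}
A spherical subalgebra $A\subset\Mat_2(R\ls t)$ satisfies $\tr A\subset A$ in each of the following cases:

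\noindent
(i) $2$ is invertible in $R$;

\noindent
(ii) $(R,\fm)$ is local artinian, its residue field $k$ has characteristic $2$, and, with $s=t^{-1}$,
\begin{equation}\label{rank2}
A\ot k=\{a\in\Mat_2(k[s])\ |\ a(0)\in k+ke_{12},\ a(1)\in k+ke_{21}\}.
\end{equation}
\end{lem}

\begin{proof}
The coefficient of $t^{-1}$, which we call the residue in this proof, identifies $F_1A/R$ with $\ssl_2(R)$. Looking at leading terms, we see that $F_1A$ generates $A$. The map $a\mapsto\tr(a)-a$ is an anti-automorphism, so it is enough to prove that $\tr F_1A\subset R$. We will use the following observation. If $a\in F_1A$ has residue $e_{12}$, and $a^2-\gamma a$ is a scalar for some $\gamma\in R$, then $\tr a=\gamma$. Indeed, $a^2=\tr(a)a-\det a$, and the $(1,2)$-entry of $a$ is invertible. Note also that the residue of $a^2\in F_1A$ lies in $Re_{12}+R\cdot 1$.

(i) The residue of $a^2$ is traceless, so it equals $\gamma e_{12}$, and $a^2-\gamma a\in A\cap\Mat_2(R\ps t)=R$. Thus $\tr a\in R$. The same holds for the conjugates of $e_{12}$, and these span $\ssl_2(R)$.

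(ii) Choose a basis $1,a,b,c$ of $F_1A$ such that $a,b,c$ have residues $e_{12}$, $e_{21}$, $e_{11}-e_{22}$ and reduce to $(s-1)e_{12}$, $se_{21}$, $s$. We prove by induction on the length of $R$ that $\tr a,\tr b\in R$, that $2=0$, and that $c$ can be chosen scalar. Then $\tr c=0$, which finishes the proof.

The case $R=k$ is clear. Otherwise, let $\eps\in\fm$ generate a minimal ideal. We may assume that $c$ is scalar modulo $\eps$. Then $\fm c$ consists of scalars, and $c^2$ is scalar because $2\eps=0$. Since $a^2$ reduces to zero, we have $a^2=\gamma_0+\gamma_1a+\gamma_2c$ with $\gamma_i\in\fm$. By the observation, $\tr a=\gamma_1$. Similarly $\tr b\in R$. By the polarized Cayley-Hamilton identity, the element
$$z=ab+ba-\tr(a)b-\tr(b)a\in A$$
is a scalar. It is monic of order $2$ and reduces to $s(s-1)$. So $c^2-z$ is a scalar in $F_1A$ that reduces to $s$. Its residue is a unit and is traceless, hence $2=0$. A multiple of $c^2-z$ is the required new $c$.
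\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
By Proposition \ref{field-prop}, $\fo(r)$ is contained in every prime ideal. The assertion for $n=2$ is Lemma \ref{rank2-lem}(i), and the last assertions follow from the others by Lemma \ref{cubic-lem}. It remains to consider the localization at a point with a fiber that is not rational. By Krull's intersection theorem and a faithfully flat extension, we may assume that $(R,\fm)$ is local artinian with algebraically closed residue field $k$. Set $A=A(r)$ and $A_0=A\ot k$. Let $C_0$ be the cubic attached to $A_0$, and let $B_0=\cO(C_0-p)$. The condition $\Res\tr(A)\tr(A)\eta=0$, which we have to prove, is not affected by conjugation by $\GL_n(R\ls t)$.

\step{Step 1. Idempotents over $k$}
We claim that $A_0$ has a complete system of orthogonal idempotents $e_i$ such that each $e_iA_0e_i$ is either $B_0$, with $e_i$ of rank $1$, or the algebra \eqref{rank2}, with $e_i$ of rank $2$.

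If $C_0$ is smooth, then $A_0$ is the endomorphism ring of a projective module over the Dedekind ring $B_0$. This module is a sum of modules of rank $1$, which proves the claim.

If $C_0$ is nodal, choose a coordinate $s$ on $\PP^1-p$ such that the points $s=0$ and $s=1$ lie over the node, and trivialize $\cV$ over $\PP^1-p$. Then
$$A_0=\{a\in\Mat_n(k[s])\ |\ (a(0),a(1))\in I\}$$
for a subalgebra $I=I^\perp\subset\Mat_n(k)^2$. By Lemma \ref{node-lem}, a primitive idempotent of $I$ has ranks $(1,1)$ or, in characteristic $2$ only, $(2,0)$ or $(0,2)$. In the last two cases it cuts out a two-dimensional local algebra. In a complete system, the idempotents of ranks $(2,0)$ and $(0,2)$ are equal in number, and we add them in pairs. The map $\SL_n(k[s])\to\SL_n(k)^2$ is surjective, so by changing the trivialization we can conjugate the two components of $I$ independently. Thus we can make our idempotents the values of constant diagonal matrices, and bring the corners of rank $2$ to the form \eqref{rank2}.

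\step{Step 2. The corners over $R$}
Lift the $e_i$ to a complete system of orthogonal idempotents in $A$. After a conjugation and a change of $t$, we may assume that they are constant diagonal matrices, and that $A_i=e_iAe_i\subset\Mat_{d_i}(R\ls t)$ reduces to $B_0$ or to \eqref{rank2}. Both of these algebras are spherical. In other words, the complex of flat $R$-modules
$$0\to R\to A_i\oplus\Mat_{d_i}(R\ps t)\to\Mat_{d_i}(R\ls t)\xrightarrow{\ \lan\cdot,1\ran\ }R\to 0$$
is exact modulo $\fm$. Hence it is exact, and $A_i$ is spherical. By Lemma \ref{rank2-lem}(ii) we have $\tr A_i\subset A_i$ for all $i$. As in the proof of Lemma \ref{cubic-lem}, $B_i=R+\tr A_i$ is then a ring with $\Res B_i\eta=0$ and $B_i\ot k=B_0$.

\step{Step 3. The rings $B_i$ coincide}
Let $N_{ij}$ be the span of the traces $\tr(ab)=\tr(ba)$, where $a\in e_iAe_j$ and $b\in e_jAe_i$. Then $N_{ij}\subset B_i\cap B_j$. The image of $N_{ij}$ in $B_0$ is a nonzero ideal $\bar N$. If $f\in k\ls t$ satisfies $\Res f\bar N\eta=0$, then $f\cdot e_iA_0e_j\subset A_0^\perp=A_0$. So $f$ is a rational function preserving a nonzero finitely generated $B_0$-module, and it lies in the normalization of $B_0$. By duality, $\bar N$ contains the conductor, which is $B_0$ or the ideal of the node. Hence $k+\bar N=B_0$. Since $\fm$ is nilpotent, we get $B_i=R+N_{ij}=B_j$.

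Thus $\tr A=\sum_i\tr A_i$ lies in the ring $B_1$, and $\Res\tr(A)\tr(A)\eta=0$.
\end{proof}

\subsection{A solution that does not come from a cubic}\label{counter-sec}

\begin{prop}\label{counter-prop}
Let $n\ge 3$ and $\operatorname{char}k=0$. There is a formal solution $r$ over a finite-dimensional local $k$-algebra $R$, with $\fm^3=0$, such that $\fo(r)\neq 0$.
\end{prop}

\begin{proof}
Let $V$ be the space of skew-symmetric tensors $\rho=\sum a\ot b\in\Mat_n(k)^{\ot 2}$ such that $\sum\tr(a)b=0$ and $\sum ab=0$. Writing $\sum a'\ot b'$ for a second copy of $\rho$, consider the quadratic maps
$$Q(\rho)=\rho^{12}\rho^{13}-\rho^{23}\rho^{12}+\rho^{13}\rho^{23}=\sum(aa'\ot b\ot b'+b'\ot aa'\ot b+b\ot b'\ot aa'),$$
$$Q_1(\rho)=\sum\tr(bb')aa',\qquad Q_2(\rho)=\sum aa'bb'.$$
We project the values of $Q_1$ and $Q_2$ to $\ssl_n$, and view all three as $\GL_n$-equivariant linear maps on $S^2V$.

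\step{Step 1. The form of the solution}
An element $\Theta\in S^2V$ defines a graded algebra $R=k\oplus V^*\oplus k\eps$, in which the product $V^*\times V^*\to k\eps$ is given by $\Theta$. Let $\rho\in V\ot V^*$ be the canonical element. We look for a solution of the form
$$r=\frac{1\ot 1}{u_1-u_2}+\frac P{y_1-y_2}+\rho+\eps\big((u_1-u_2)\phi+(y_1-y_2)\psi+y_1z\ot 1-y_2\,1\ot z\big),$$
where $z\in\ssl_n$ is nonzero and $\phi,\psi$ are symmetric tensors. Condition \eqref{skew} holds. So do the components of \eqref{AYBE} of degrees $0$ and $1$ in $R$. In degree $2$ all the variables cancel, and \eqref{AYBE} becomes
\begin{equation}\label{deg2}
Q(\Theta)=\Phi-\Psi-\Xi,
\end{equation}
where, writing $z^{(i)}$ for $z$ in the $i$th factor,
\begin{gather*}
\Phi=\phi^{12}+\phi^{13}+\phi^{23},\qquad \Psi=\psi^{23}P^{12}+\psi^{12}P^{13}+\psi^{13}P^{23},\\
\Xi=z^{(2)}P^{12}+z^{(1)}P^{13}+z^{(3)}P^{23}.
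\end{gather*}

\step{Step 2. The choice of $\Theta$, $\phi$ and $\psi$}
For $\rho=e_{12}\wedge e_{13}+e_{21}\wedge e_{31}$ one finds, modulo scalars,
$$Q_1(\rho)=2e_{11}+e_{22}+e_{33},\qquad Q_2(\rho)=2e_{11}-e_{22}-e_{33}.$$
For $n\ge 4$ these are linearly independent, so $(Q_1,Q_2):S^2V\to\ssl_n\oplus\ssl_n$ is surjective. For $n=3$ they are in the ratio $1:3=(n^2-4):5n$. In both cases there is $\Theta$ in the isotypic component of the adjoint representation such that
$$Q_1(\Theta)=(n^2-4)z,\qquad Q_2(\Theta)=5nz.$$
We take $\phi$ and $\psi$ in the span of $z^{(1)}+z^{(2)}$ and $(z^{(1)}+z^{(2)})P$. Define numbers $\al,\beta,\gamma,\delta$ by the partial traces
$$\tr_1\phi=\al z,\quad\tr_1(P\phi)=\beta z,\quad\tr_1\psi=\gamma z,\quad\tr_1(P\psi)=\delta z.$$
Since $n^2\neq 4$, these numbers can be prescribed. We take $\al=-\frac12$, $\beta=n$, $\gamma=-n$, $\delta=\frac12$.

\step{Step 3. Checking \eqref{deg2}}
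Both sides lie in the adjoint isotypic component of $\Mat_n(k)^{\ot 3}$ and are invariant under cyclic permutations of the factors. By the first fundamental theorem of invariant theory, such a tensor $T$ is determined by the traceless parts of $\tr_{23}(gT)$, where $g$ runs over the six permutation operators. These are as follows (the last three columns list the coefficients of $z$):
$$\begin{array}{c|c|c|c|c}
g&Q&\Phi&\Psi&\Xi\\ \hline
1&0&2n\al&3\gamma&2n\\
P^{23}&Q_1&2\al&n\gamma+2\delta&2\\
P^{12}&Q_1&n\beta+2\al&n\gamma+2\delta&n^2+2\\
P^{13}&Q_1&n\beta+2\al&2\delta&2\\
P^{12}P^{23}&0&3\beta&2n\delta&2n\\
P^{23}P^{12}&Q_2&3\beta&3\gamma&n
\end{array}$$
With our choices, \eqref{deg2} holds in each row. So $r$ is a formal solution.

Finally, the traceless part of $\tr_1r(u_1,u_2;t,0)$ at $u_1=u_2$ is $-n\eps tz$. Hence $\eps t\in\tr A(r)$. Since $\tr A(r)$ contains a monic series of order $2$, we get $\eps\in\fo(r)$.
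\end{proof}

\section{Trigonometric solutions}

\subsection{Gluing data and the corresponding solutions}\label{data-sec}

On the set $\cE=\Z/n\times\{+,-\}$ consider the permutations
$$\nu(i,\pm)=(i\pm 1,\pm),\qquad w(i,\pm)=(i,\mp).$$
They satisfy $w\nu w=\nu^{-1}$. Given an involution $\iota$ of $\cE$, we write $\al'=\iota\nu\al$ for $\al\in\cE$, and we set $\sigma=w\iota$. We call $\iota$ {\it orientable} if it changes the sign of every element.

\begin{defi}\label{data-def}
Let $(R,\fm)$ be a complete local ring with residue field $k$. A {\it gluing datum} over $R$ consists of an involution $\iota$ of $\cE$ without fixed points and a function $q:\cE\to R$, such that
\begin{enumerate}
\item the group generated by $\iota$ and $w$ is transitive on $\cE$;
\item $q_{\al'}=q_\al$, and $q_\al=0$ unless $\al''=\al$;
\item the set $\Ga=\{\al\ |\ q_\al\notin\fm\}$ contains no $\nu$-orbit and no $\al$ with $\al'=\al$;
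\item either $\iota$ is orientable or $2=0$ in $R$.
\end{enumerate}
\end{defi}

\begin{rem}
Think of $(i,+)$ and $(i,-)$ as the top and bottom sides of the $i$th square in a cylinder made of $n$ squares. Gluing the sides by $\iota$ gives an oriented surface, whose vertices are the cycles of $\al\mapsto\al'$. A cycle of length $l$ has cone angle $\pi l$. So $q$ is a function on the vertices of angle $\pi$ or $2\pi$. Orientable $\iota$ give the square-tiled surfaces of \cite{LP}, and the others give half-translation surfaces.
\end{rem}

Let $R$ be artinian. Extend the notation $e_{ij}\in\bL$ to all $i,j\in\Z$ by the rules $e_{i+n,j+n}=e_{ij}$ and $e_{i,j+n}=xe_{ij}$. Then $\bD$ has the basis
$$f_{(i,+),m}=(e_{i,i+m},0),\qquad f_{(i,-),m}=(0,e_{i,i-m}),\qquad m\in\Z.$$
The product $f_{\al,m}f_{\beta,l}$ equals $f_{\al,m+l}$ if $\beta=\nu^m\al$, and is zero otherwise. We also denote by $w$ the swap of the two factors of $\bD$, so that $wf_{\al,m}=f_{w\al,-m}$.

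For a gluing datum, let $\La(\iota,q)\subset\bD$ be the span of the elements
$$g_{\al,m}=f_{\al,m}+q_\al q_{\nu\al}\cdots q_{\nu^{m-1}\al}\,f_{\iota\al,-m},\qquad m\ge 0.$$
Apart from the equalities $g_{\al,0}=g_{\iota\al,0}$, they are part of a basis of $\bD$. By (3), the second term vanishes for large $m$, so $\La(\iota,q)$ is a lattice. Set $b_\al=g_{\al,1}$. If $q_\al\neq0$, then $\nu^{-1}\iota\al=\al'$. Using this and the fact that $\iota$ has no fixed points, we get
\begin{equation}\label{relations}
g_{\al,m}=b_\al b_{\nu\al}\cdots b_{\nu^{m-1}\al},\qquad b_\al b_{\al'}=q_\al g_{\al,0}.
\end{equation}
Consider the quiver whose vertices are the $\iota$-orbits $[\al]$, with an arrow $b_\al$ from $[\al]$ to $[\nu\al]$. An arrow $b_\al$ can be followed only by $b_{\nu\al}$ or by $b_{\al'}$. Hence $\La(\iota,q)$ is the quotient of the path algebra by the second group of relations \eqref{relations}.

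\begin{prop}\label{constr-prop}
The algebra $A(\La(\iota,q))$ is spherical with respect to $\eta=dx/x$. The closed fiber of the corresponding formal solution is trigonometric.
\end{prop}

\begin{proof}
Set $\La=\La(\iota,q)$, and let $T(a,b)$ be the constant term of $\tr a-\tr b$. We have $T(g_{\al,m})=0$. This is clear for $m>0$, and follows from (4) for $m=0$. By the residue theorem, it suffices to show that the complex
\begin{equation}\label{exact}
0\to R\to\La\to\bD/\Delta\xrightarrow{\ T\ }R\to 0
\end{equation}
is exact. Its terms are flat, so we may assume that $R=k$. The complex is graded by $|m|$. In degree $0$ both middle terms have dimension $n$, and the kernel is $k$ by (1). In degree $m>0$ the space $\bD/\Delta$ has the basis $f_{\al,m}$, and
$$g_{\al,m}\equiv f_{\al,m}-q_\al\cdots q_{\nu^{m-1}\al}\,f_{\sigma\al,m}\mod\Delta.$$
So the map is unipotent, provided that $\Ga$ contains no $\sigma$-orbit.

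By (1), $\sigma$ has two orbits, which are interchanged both by $w$ and by $\iota$. Suppose that one of them, $O$, lies in $\Ga$. For $\al\in\Ga$ we have $\nu\sigma\al=w\nu^{-1}\iota\al=\sigma\nu\al$. So $\nu O$ is a $\sigma$-orbit, and it differs from $O$ by (3). Then $\iota\nu$ and $w\nu=\sigma\iota\nu$ preserve $O$ and reverse its cyclic order. Identifying $O$ with $\Z/n$, we can write them as $j\mapsto c-j$ and $j\mapsto c+1-j$, so one of them has a fixed point. But $w\nu$ changes the sign, and $\iota\nu$ has no fixed points in $\Ga$. This contradiction proves the exactness.

For $R=k$, the elements $(x,0)$ and $(0,x^{-1})$ are sums of the $g_{\al,n}$. Hence $A(\La)$ contains the curve ring of the nodal cubic, on which $dx/x$ generates the dualizing sheaf. Now apply Proposition \ref{curve-prop}.
\end{proof}

Over a complete local ring $R$, the algebras just constructed over the rings $R/\fm^j$ are compatible, so they define a spherical subalgebra over $R$. We denote the corresponding formal solution by $r(\iota,q)$.

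\begin{rem}\label{formula-rem}
Here is a formula for $r(\iota,q)$. Set $d(z)=1+(z-1)f_{(1,+),0}$. Since $T(f_{(1,+),0})=1$, the lattices $d(z)\La$, where $z=1+u$, define a family $\cM$ as in Sec.\ \ref{orders-sec}. Define an operator $F$ on $\bL$ by the condition $(Fa,Fa-a)\in d(z_1)\La d(z_2)^{-1}$. Then
$$r=-\sum_{1\le i\le n,\ j\in\Z}(Fe_{ij})(x_1)\ot e_{ji}(x_2),\qquad x_a=1+y_a.$$
Indeed, modulo any power of $\fm$, this series is the expansion at $x_1=0$ of $\frac{x_1}{x_1-x_2}P$ plus a Laurent polynomial. The expansion of the same function at $x_1=\infty$ is obtained by replacing $F$ with $F-1$.
\end{rem}

\begin{ex}\label{BD-ex}
Let $R=k$ and let $\iota$ be orientable, so that $\iota(i,+)=(\sigma(i),-)$ for an $n$-cycle $\sigma$. Set
$$\Ga_1=\{(i,i+1)\ |\ (i,+)\in\Ga\},\qquad\Ga_2=\{(i-1,i)\ |\ (i,-)\in\Ga\}.$$
The conditions on $\Ga$ say that these are proper subsets of the set of pairs $(i,i+1)$, and that $\sigma(\Ga_1)=\Ga_2$. Thus $(\sigma,\Ga_1,\Ga_2)$ are BD data in the sense of \cite[Sec.\ 1.5]{P4}.

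Conjugation by a constant diagonal matrix $(d_i)$ multiplies $q_{(i,+)}$ by $\chi_{\sigma(i)}/\chi_i$, where $\chi_i=d_i/d_{i+1}$. Since $\sigma$ is a cycle and $\Ga_1$ is proper, these characters are independent for $(i,+)\in\Ga$. So we may assume that $q=1$ on $\Ga$. Then $\La(\iota,q)$ is obtained from the standard opposite parahoric subalgebras of types $\Ga_1$ and $\Ga_2$ by identifying their blocks via $e_{i,i+1}\mapsto e_{\sigma(i),\sigma(i)+1}$. Up to a cyclic relabeling, this is the order of \cite[Sec.\ 1.6]{P4}, written in the standard trivialization of the bundle $\cV$ used there.
\end{ex}

\begin{ex}\label{exotic-ex}
For $n\ge 2$, let $\iota$ interchange $(1,+)$ with $(2,+)$, $(1,-)$ with $(n,-)$, and $(i,-)$ with $(i+1,+)$ for $2\le i<n$. Then $(\iota,0)$ is a nonorientable gluing datum in characteristic $2$. For $n=2$, the formula of Remark \ref{formula-rem} gives \eqref{exotic}.
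\end{ex}

\subsection{Classification over a field}\label{field-sec}

\begin{prop}\label{class-field-prop}
For a trigonometric solution over $k$, one can choose the trivialization \eqref{triv} so that $\La=\La(\iota,q)$ for a gluing datum over $k$.
\end{prop}

\begin{proof}
Let $\bP$, $\bJ$ and $\iota$ be as in Lemma \ref{node-lem}. We have $\La\cap\Delta=H^0(\cA)=k$. For $a,b\in\bD$, we write
$$a\to b\quad\text{if}\quad a\in\bP,\ wb\in\bP,\ \iota(\bar a)=\overline{wb}.$$
This is a linear relation, and $a\to b$ is equivalent to $wb\to wa$.

\step{Step 1. Iterating the relation}
Set $D_0=\bD$ and $N_0=0$. Let $D_{j+1}$ (resp., $N_{j+1}$) consist of all $a$ such that $a\to b$ for some $b$ in $D_j$ (resp., $N_j$). Thus $D_1=\bP$ and $N_1=\bJ$.

We claim that for $j\ge 1$, $D_j$ is a parahoric pair with radical $N_j$. By the Birkhoff decomposition, a chain of $k[x]$-lattices and a chain of $k[x^{-1}]$-lattices admit a common adapted basis. Using such bases, one sees that the image of $\bP\cap wD_j$ in $\bP/\bJ$ is a product of parabolic subalgebras of the blocks, and that its radical is the image of $\bP\cap wN_j$. Applying $\iota$ and taking preimages in $\bP$ gives $D_{j+1}$ and $N_{j+1}$. The claim follows by induction.

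The $D_j$ decrease and the $N_j$ increase, so they stabilize at a parahoric pair $D=D_+\times D_-$ with radical $N$. Thus $D$ consists of the initial terms of infinite chains $a\to a_1\to\cdots$, and $N$ consists of the initial terms of chains ending at $0$. The spaces $wD$ and $wN$ have the same description with the arrows reversed.

\step{Step 2. We have $N\cap wN=0$}
Otherwise there is a nonzero chain $0\to a_0\to\dots\to a_m\to 0$. Take one with minimal $m$. The sum $a=\sum a_i$ satisfies $a\to a$. It is nonzero, since otherwise the partial sums would form a shorter chain. So the $w$-invariant space
$$K=\{a\in N\cap wN\ |\ a\to a\}$$
is nonzero. It contains a nonzero vector fixed by $w$. In characteristic $2$ this holds for any involution. In other characteristics $\iota$ interchanges the branches, so $K$ is stable under the projections to the two factors of $\bD$, and again such a vector exists. This vector lies in $\La\cap\Delta=k$. But the radical $N$ contains no nonzero constants.

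\step{Step 3. We have $D\cap wN=0$}
This space is finite-dimensional. Each of its elements has a predecessor in $D\cap wN$, which is unique by Step 2. The resulting linear operator is surjective by the description of $D$, and nilpotent by the description of $wN$. So the space is zero.

Using a basis adapted to $D_+$ and $D_-$, we deduce that $E=D_+\cap D_-$ maps isomorphically onto the semisimple quotient of each of $D_+$ and $D_-$.

\step{Step 4. The algebra $E$ is commutative}
The algebra $E\times E=D\cap wD$ embeds into $\bP/\bJ$. Each of its elements has a successor in $D\cap wD$, so its image is stable under $\iota$. Each simple factor of $E\times E$ lies in one block. Hence $\iota$, like $w$, permutes these factors without fixed points. An orbit of the group generated by $\iota$ and $w$ is a cycle of factors $\Mat_d(k)$. The invariants in this cycle form the centralizer of a matrix in $\Mat_d(k)$, so they have dimension at least $d$. But all invariants lie in $\La\cap\Delta=k$. Hence there is only one orbit, and $d=1$.

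\step{Step 5. The gluing datum}
Thus $E$ is the algebra of diagonal matrices in the adapted basis. After permuting the basis vectors and multiplying them by powers of $x$, we may assume that $D_+$ is spanned by the $e_{ij}$ with $j\ge i$. By Step 3, $D$ is then spanned by the $f_{\al,m}$ with $m\ge 0$. The action of $\iota$ on the idempotents $f_{\al,0}$ is an involution of $\cE$ without fixed points, and it satisfies conditions (1) and (4) of Definition \ref{data-def}.

Let $\Ga=\{\al\ |\ f_{\al,1}\notin\bJ\}$. It contains no $\nu$-orbit, since $(x,0)$ and $(0,x^{-1})$ lie in $\bJ$. The automorphism $\iota$ takes the image of $D$ in $\bP/\bJ$ to the image of $\bP\cap wD$. These are opposite Borel subalgebras. Hence for $\al\in\Ga$ we have
$$\iota(f_{\al,1})=q_\al f_{\iota\al,-1},\qquad q_\al\in k^*.$$
Comparing the idempotents on the right, we get $\al'=\nu^{-1}\iota\al$, that is, $\al''=\al$. The element $f_{\iota\al,-1}$ is the matrix unit inverse to $f_{\al',1}$. So $\al'\in\Ga$, and the condition $\iota^2=1$ gives $q_{\al'}=q_\al$. Also $\al'\neq\al$, since otherwise $\iota$ would fix the block of $f_{\al,1}$. Extending $q$ by zero we obtain a gluing datum. The preimage in $\bP$ of the fixed algebra of $\iota$ is spanned by the $g_{\al,m}$.
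\end{proof}

\subsection{Classification over a complete local ring}\label{local-sec}

\begin{thm}\label{class-thm}
Let $R$ be a complete local noetherian ring with algebraically closed residue field $k$. A formal solution over $R$ has a trigonometric closed fiber if and only if it is equivalent to $r(\iota,q)$ for a gluing datum $(\iota,q)$ over $R$.
\end{thm}

\begin{proof}
One direction is Proposition \ref{constr-prop}. For the other, assume first that $R$ is artinian. By Theorem \ref{main-thm} the solution comes from a cubic, so it is described by a lattice $\La$ as in Sec.\ \ref{node-sec}. We show by induction on the length of $R$ that $\La=\La(\iota,q)$ for a suitable trivialization \eqref{triv}. This suffices by Proposition \ref{curve-prop}, since the spherical subalgebra determines $\eta$ up to a unit, and all automorphisms of $M\ps t$ over $R\ps t$ are inner. Each step of the induction lifts the choices made at the previous one, so the general case follows by passing to the limit.

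The base of the induction is Proposition \ref{class-field-prop}. Let $\eps\in\fm$ generate a minimal ideal, and assume that $\La\equiv\La(\iota,q)$ modulo $\eps$. Set $\La_0=\La\ot k$. If $\iota$ is not orientable, then one of the $g_{\al,0}$ lifts to an idempotent in $\La$ of ranks $(2,0)$. By \eqref{isotropy}, this gives $2=0$ in $R$. So in all cases we can lift $(\iota,q)$ to a gluing datum over $R$.

In Steps 1 and 2 we prove that, for a suitable lift $q$,
\begin{equation}\label{delta}
\La=(1+\eps\delta)\La(\iota,q),\quad\text{where $\delta$ is a derivation of }\bD\ot k.
\end{equation}

\step{Step 1. Lifting the relations}
To prove \eqref{delta} we may conjugate $\La$ by an element of $1+\eps\bD$. So we may assume that $\La$ contains the idempotents $g_{\al,0}$. Choose elements $\tilde b_\al\in g_{\al,0}\La g_{\nu\al,0}$ congruent to $b_\al$ modulo $\eps$. Then
$$\tilde b_\al\tilde b_{\al'}=q_\al g_{\al,0}+\eps h_\al,\qquad h_\al\in\La_0.$$
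Associativity gives the following relation in $\La_0$:
\begin{equation}\label{cocycle}
h_\al b_{\al''}=b_\al h_{\al'}.
\end{equation}
Replacing each $\tilde b_\al$ by $\tilde b_\al-\eps l_\al$, where $l_\al\in\La_0$ has the same endpoints, subtracts $l_\al b_{\al'}+b_\al l_{\al'}$ from $h_\al$. We will make all $h_\al$ zero by such changes and by changing the lift $q$. Each cycle of the permutation $\al\mapsto\al'$ can be treated separately.

For a cycle $\{\al,\al'\}\subset\Ga$, take $l_\al=0$ and $l_{\al'}=q_\al^{-1}b_{\al'}h_\al$. This makes $h_\al=0$, and then \eqref{cocycle} gives $h_{\al'}=0$.

For a cycle outside $\Ga$, we have $b_\al b_{\al'}=0$ in $\La_0$. Let us call the basis elements $g_{\beta,m}$ paths. Multiplying a path on either side by an arrow of our cycle either kills it or prolongs it. Write
$$h_\al=b_\al l_{\al'}+h^\circ_\al+c_\al g_{\al,0},\qquad c_\al\in k,$$
where no path in $l_{\al'}$ begins with $b_{\al'}$, and the paths in $h_\al^\circ$ have positive length and do not begin with $b_\al$. The paths of length $1$ in \eqref{cocycle} give $c_\al b_{\al''}=c_{\al'}b_\al$. So $c_{\al'}=c_\al$, and $c_\al=0$ unless $\al''=\al$. Thus the $c_\al$ can be absorbed into $q$. The longer paths that begin with $b_\al$ give
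$$b_\al l_{\al'}b_{\al''}=b_\al h^\circ_{\al'}.$$
If $\al'\neq\al$, it follows that $h^\circ_{\al'}=l_{\al'}b_{\al''}$. Hence $h_\al-c_\al g_{\al,0}=b_\al l_{\al'}+l_\al b_{\al'}$, as required.

If $\al'=\al$, the same argument applies to the part of $l_\al$ of positive length. We are left with a relation
$$\tilde b_\al^2=q_\al g_{\al,0}+\eps c\,\tilde b_\al,\qquad c\in k.$$
In this case $g_{\al,0}\bD g_{\al,0}$ is an algebra of $2\times 2$ matrices on one branch, and $\tilde b_\al$ has an invertible off-diagonal entry. By the Cayley-Hamilton identity, $\tr\tilde b_\al=\eps c$. The residues of $\eta$ at $0$ and $\infty$ are units, so \eqref{isotropy} gives $c=0$.

\step{Step 2. Constructing the derivation}
Now the $\tilde b_\al$ satisfy the defining relations of $\La(\iota,q)$. We obtain a homomorphism $\La(\iota,q)\to\La$, which is surjective since it is so modulo $\fm$. It has the form $1+\eps\delta$ for a derivation $\delta:\La_0\to\bD\ot k$. The algebra $\bD\ot k$ is the localization of $\La_0$ at the central element $(x,x^{-1})$, so $\delta$ extends to it. This proves \eqref{delta}.

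\step{Step 3. Removing the derivation}
Three kinds of derivations can be removed from \eqref{delta}.
\begin{enumerate}
\item[(a)] Derivations preserving $\La_0$ do not change the lattice.
\item[(b)] Derivations of $\bL\ot k$ that preserve the ideal $(x-1)$, acting diagonally on $\bD\ot k$, amount to a change of the trivialization \eqref{triv}.
\item[(c)] Derivations rescaling each $f_{\al,1}$ amount to a change of the lift $q$. Indeed, the automorphism $f_{\al,1}\mapsto t_\al f_{\al,1}$ replaces $q_\al$ by $q_\al/(t_\al t_{\al'})$.
\end{enumerate}
Any derivation has the form $\ad(d)+(\xi_+,\xi_-)x\partial_x$, where $d\in\bD\ot k$ and $\xi_\pm\in k[x,x^{-1}]$. By \eqref{exact}, $d$ lies in $\La_0+\Delta+kf_{(1,+),0}$, so $\ad(d)$ is a sum of derivations of the three kinds. Subtracting a derivation of kind (b), we may assume that $\xi_\pm\in k[x^{\pm1}]$. The constant terms of $\xi_\pm$ give a derivation of kind (c). The remaining terms send $\bP$ into $\bJ$, so they give one of kind (a). This completes the induction.
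\end{proof}

\begin{cor}
Let $n\ge 2$. Every trigonometric solution over $k$ comes, up to equivalence, from one of the orders attached to BD data in \cite[Sec.\ 1.6]{P4} if and only if $\operatorname{char}k\neq 2$. In characteristic $2$, the remaining solutions are the $r(\iota,q)$ with nonorientable $\iota$. They do not lift to any complete local ring in which $2\neq 0$.
\end{cor}

\begin{proof}
The involution $\iota$ is nonorientable exactly when the completed stalk of the order at the node has an idempotent of ranks $(2,0)$. So orientability depends only on the equivalence class of the closed fiber. The assertions now follow from Theorem \ref{class-thm} and Examples \ref{BD-ex} and \ref{exotic-ex}.
\end{proof}

\end{document}
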